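# Freeway network control with uncontrolled merges: exactness, a sharp $T^{3/2}$ gap, and hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmitt and Lygeros proved that the natural convex relaxation of freeway network control is exact when merging junctions are controlled, and left uncontrolled merges open. We first prove exactness under strictly weaker hypotheses, which allow an uncontrolled mainline, an arbitrary merge rule and spillback onto ramps. We then remove control from the merges altogether. If traffic is metered anywhere upstream of them, for instance only at the entrances, an explicit control comes within $O(T^{3/2})$ of the relaxed optimum over a horizon $T$. The exponent $3/2$ is optimal. Finally, the exact problem is strongly NP-hard when a single merge inflow is uncontrolled.

## 1. Previous results and what is new

The freeway network control problem is to minimize total time spent in the cell transmission model [8], with fixed turning rates. It is nonconvex. Replacing the flow equations by inequalities gives a convex relaxation [9]. Write $P^*$ and $R^*$ for the true and relaxed optimal values.

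The equality $P^*=R^*$ is known in the following cases.

- Gomes and Horowitz [4] treat a freeway with metered on-ramps, assuming that mainline congestion never obstructs a ramp.
- Muralidharan and Horowitz [5] and Como, Lovisari and Savla [3] assume control in every cell. Sipione, Como and Nilsson [6] recently extended this to several commodities. In [3], control at merges alone is also treated, for affine demand and supply functions with equal slopes.
- Schmitt and Lygeros [1, Theorem 2] allow general networks and concave fundamental diagrams. Each merging junction must have all inflows controlled, or have infinite downstream capacity, or be an on-ramp junction whose ramp is never obstructed under any control. A robust version appears in [2].

The last theorem is, to my knowledge, the strongest known for networks with limited actuation. For uncontrolled merges, Coogan and Arcak [7] optimize equilibrium throughput by constant ramp metering, but I know of no bound on the growth of $P^*-R^*$. The conclusion of [1] calls uncontrolled merges "the arguably most relevant extension" and asks whether they admit tractable partial relaxations.

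This paper proves the following.

| Placement of meters | Worst-case gap $P^*-R^*$ |
|---|---|
| Every inflow of every merge | $0$ by [1]; **no other placement gives $0$ for all data** (Theorem 1b) |
| All inflows but one, the metered ones being fast queues | **$0$, for every merge rule** (Theorem 1a) |
| Anywhere upstream of the merges | **$\Theta(T^{3/2})$** (Theorem 2a,b) |
| Some route to a merge unmetered | **$\Theta(T^2)$** (Theorem 2c) |

Theorem 1(a) contains the theorem of [1]. Theorem 3 gives a negative answer to the question in [1]: unless P = NP, no exact polynomial-time method exists even for one uncontrolled merge.

The comparison of cumulative flows in Section 3 builds on [1], which uses ideas of Rantzer and Bernhardsson [10]. A related tracking feedback appears in [2]. Monotonicity in free flow, used in Section 4, is standard [3, 7]. Following a fluid relaxation with a square-root loss is a familiar idea in scheduling [11].

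## 2. Model and results

### The network

We take the time step as the unit of time and let $x_e(t)$ be the number of vehicles in cell $e$. Vector inequalities are componentwise, and $|x|=\sum_e x_e$.

A fraction $\beta_{ie}$ of the outflow $\phi_e$ enters cell $i$. The matrix $B=(\beta_{ie})$ is nonnegative with zero diagonal, and the fraction $\pi_e=1-\sum_i\beta_{ie}\ge0$ leaves the network. If $\beta_{ie}>0$, then $e$ is a *predecessor* of $i$ and $i$ is a *successor* of $e$. A *source* has no predecessor and a *sink* has no successor. Arrivals $w(t)\ge0$ occur only at sources. With $x(0)$ given,

$$x(t+1)=x(t)+y(t)-\phi(t)+w(t),\qquad y(t)=B\phi(t). \tag{1}$$

Each demand function $d_e$ is concave, nondecreasing and 1-Lipschitz, with $d_e(0)=0$. A *bounded* cell has $x_e\in[0,J_e]$ and a concave, nonincreasing, 1-Lipschitz supply function $s_e$ with $s_e(J_e)=0$. An *unbounded* cell has $s_e\equiv\infty$. Sources are unbounded. In our units, these conditions follow from Assumptions 2 and 3 of [1].

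A *merge* is a bounded cell with at least two predecessors.

### The relaxation

A *plan* is a solution of (1) with

$$0\le\phi(t)\le d(x(t)),\qquad y(t)\le s(x(t)).$$

The value $R^*$ is the minimum of $\sum_{t=1}^T|x(t)|$ over all plans. This is a convex program.

### The control problem

Let $C$ be the set of *metered* cells. An unmetered cell makes the offer $o_e=d_e(x_e)$. For $e\in C$, the controller chooses $o_e\in[0,d_e(x_e)]$. Call cell $i$ *saturated* if $y_i=s_i(x_i)$.

A *junction rule* is any map from offers and supplies to flows such that

- **(J1)** $0\le\phi\le o$ and $B\phi\le s(x)$;
- **(J2)** if $\phi_e<o_e$, then some successor of $e$ is saturated.

First-in-first-out diverges, proportional merges and Daganzo's priority merges all satisfy these conditions. We often use the following consequence.

- **(J3)** If $(Bo)_i\le s_i(x_i)$ for every successor $i$ of $e$, then $\phi_e=o_e$.

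Indeed, $\phi_e<o_e$ would give $y_i<(Bo)_i\le s_i(x_i)$ for every successor, contradicting (J2).

For a fixed rule, $P^*$ is the infimum of $\sum_{t=1}^T|x(t)|$ over all controls. Every controlled trajectory is a plan, so $P^*\ge R^*$.

Write $\Phi(t)=\sum_{\tau<t}\phi(\tau)$. The *tracking policy* for a plan $(\tilde x,\tilde\phi)$ is

$$o_e(t)=\min\{d_e(x_e(t)),\ \tilde\Phi_e(t+1)-\Phi_e(t)\},\qquad e\in C. \tag{2}$$

### Results

**Theorem 1 (exactness).**

**(a)** *Suppose that every merge has at most one unmetered predecessor. Whenever a merge $i$ has one, suppose that each metered predecessor $j$ of $i$ is of one of two types:*

- **(A)** *never obstructed: $\phi_j=o_j$ along every controlled trajectory;*
- **(Q)** *a fast queue: $j$ is unbounded, $\beta_{ij}=1$, and $d_j(x)\ge\min\{x,s_i(0)\}$ for all $x$.*

*Then, for every plan, policy (2) gives $|x(t)|\le|\tilde x(t)|$ for all $t$. Hence $P^*=R^*$.*

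**(b)** *Fix the predecessor relation, the set of bounded cells and $C$. If some merge has an unmetered predecessor, there are turning rates, demand and supply functions, and an initial state such that $P^*>R^*$ for $T=2$, $w=0$ and every junction rule.*

Part (a) contains [1, Theorem 2]. The symmetric junctions of [1] have no unmetered predecessor, the asymmetric ones satisfy (A), and the sub-critical ones are not merges.

Case (Q) is new. It can be read off the parameters, whereas (A) is a condition on all reachable states. For example, take a freeway whose on-ramps are metered point queues, $d_j(x)=\min\{x,\bar r_j\}$, with $\bar r_j$ at least the maximal supply of the receiving cell. Ramp metering alone then attains $R^*$ under proportional or priority merging, however severe the congestion.

The next theorem needs no meter at any merge. Call a network *regular* if:

- it has non-source cells, and all of them are bounded with $d_e,s_e\not\equiv0$;
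- every source demand attains a positive maximum;
- from every cell, some path leads to a cell with $\pi_e>0$, so that $(I-B)^{-1}=\sum_kB^k\ge0$.

Define the capacity and critical occupancy of a cell by

$$c_e=\max_x\min\{d_e(x),s_e(x)\}>0,\qquad \kappa_e=\min\{x:d_e(x)=c_e\}.$$

Let $\hat J,\hat\kappa$ equal $J,\kappa$ on non-sources and $0$ on sources. Put

$$q=(I-B)^{-1}(\hat J+B\hat J+\hat\kappa),\qquad \theta=\max_e\frac{q_e}{c_e},\qquad F=\sum_{a\text{ source}}c_a .$$

These constants do not depend on the horizon, the arrivals or the junction rule.

**Theorem 2 (uncontrolled merges).** *Consider regular networks whose non-source cells are initially empty.*

**(a)** *Suppose that every path from a source to a merge contains a metered cell before its last cell. Then, for all arrivals, all junction rules and all $T$,*

$$0\le P^*-R^*\le 2F\sqrt\theta\;T^{3/2}+|\kappa|\,T .$$

*A control achieving this bound is obtained explicitly from an optimal plan, without knowledge of the junction rule.*

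**(b)** *The exponent is optimal. There is a fixed acyclic network with eight cells and $C$ equal to the set of sources such that, for every $T\ge8$ and suitable arrivals,*

$$P^*-R^*\ge\frac{\nu}{160}\,T\big\lfloor\sqrt{T/2}\big\rfloor-7T .$$

*Here $\nu=1/2$ for proportional merging. For Daganzo's rule with positive priorities, $\nu$ is the smallest priority.*

**(c)** *Without the hypothesis on paths, the gap is $O(T^2)$, and it can be $T^2/4-O(T)$ or larger on a fixed network.*

The bound in (a) is additive, and $\theta$ may be large. Under sustained overload $R^*$ is of order $T^2$, so the relative error is $O(T^{-1/2})$. Section 4 also gives extensions to capacity drop and to nonempty initial states.

**Theorem 3 (hardness).** *For every junction rule, computing $P^*$ with additive error less than $1/2$ is strongly NP-hard. This holds for $T=6$ and acyclic networks with piecewise affine diagrams, all sources metered, and exactly one merge, which has one metered and one unmetered predecessor.*

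All other confluences in these instances are sub-critical junctions in the sense of [1]. By Theorem 1, one additional meter turns each instance into a linear program.

## 3. Proof of Theorem 1

### Part (a)

Let $Q$ be the set of cells of type (Q). Each of them has exactly one successor, and that successor has an unmetered predecessor.

Put $\delta=\Phi-\tilde\Phi$ and $\eta=B\delta$. By (1),

$$x-\tilde x=\eta-\delta. \tag{3}$$

We prove by induction on $t$ that

$$\delta_e\ge0\ \ (e\notin C),\qquad \delta_e=0\ \ (e\in C\setminus Q),\qquad \delta_e\le0\ \ (e\in Q),\qquad \eta\ge0. \tag{4}$$

So a fast queue may fall behind the plan, but the total cumulative inflow of its successor never does.

At $t=0$ all these quantities vanish. Assume (4) at time $t$, and use primes for time $t+1$. Then $\delta'=\delta+\phi-\tilde\phi$ and $\eta'=\eta+y-\tilde y$.

For $e\notin Q$ we have $\delta_e\ge0$ and $x_e\ge\tilde x_e-\delta_e$. Since $d_e$ is nondecreasing and 1-Lipschitz,

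$$d_e(x_e)\ge d_e(\tilde x_e)-\delta_e\ge\tilde\phi_e-\delta_e. \tag{5}$$

A bounded cell $i$ is not in $Q$, so $x_i\le\tilde x_i+\eta_i$. In the same way,

$$s_i(x_i)\ge s_i(\tilde x_i)-\eta_i\ge\tilde y_i-\eta_i. \tag{6}$$

In particular, *every saturated cell has $\eta_i'\ge0$.*

**Metered cells.** The offer (2) is $\min\{d_e(x_e),\tilde\phi_e-\delta_e\}$. It is nonnegative and ensures $\delta_e'\le0$.

Let $e\in C\setminus Q$. By (5), $o_e=\tilde\phi_e$. If $e$ is of type (A), this offer is served in full. Otherwise, every bounded successor $i$ of $e$ has only metered predecessors, and so none of them is in $Q$. Thus $\eta_i=0$, and $(Bo)_i=\tilde y_i\le s_i(x_i)$ by (6). By (J3), the offer is again served in full. In both cases $\delta_e'=0$.

**Unmetered cells.** If $\phi_e=d_e(x_e)$, then $\delta_e'\ge0$ by (5). Otherwise some successor $i$ is saturated, and $\sum_j\beta_{ij}\delta_j'=\eta_i'\ge0$. Every predecessor $j\ne e$ of $i$ is metered, so $\delta_j'\le0$. Hence $\delta_e'\ge0$.

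**The inequality $\eta_i'\ge0$.** This is now clear if $i$ is saturated or has no predecessor in $Q$. Otherwise, let $j\in Q$ be any predecessor of the unsaturated cell $i$. By (J2),

$$o_j=\phi_j\le y_i<s_i(0).$$

By (3), $x_j\ge\tilde x_j-\delta_j\ge\tilde\phi_j-\delta_j$. Condition (Q) therefore gives $o_j\ge\min\{\tilde\phi_j-\delta_j,\,s_i(0)\}$. It follows that $\phi_j=\tilde\phi_j-\delta_j$, that is, $\delta_j'=0$. All predecessors of $i$ thus have $\delta'\ge0$, and $\eta_i'\ge0$.

This proves (4). Since $\pi_e=0$ on $Q$, summing (3) gives

$$|x|-|\tilde x|=-\sum_e\pi_e\delta_e\le0. \qquad\blacksquare$$

**Remarks.**

1. We used $\tilde\phi_e\ge0$ only for $e\in C$. The proof therefore also covers the relaxation as written in [1], which omits the other sign constraints.
2. Sources outside $Q$ satisfy $x_e\le\tilde x_e$. Queue limits at these sources are thus preserved, as in [1, Corollary 1].
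3. If all predecessors of $e$ are metered, then $\eta_e=0$ and (5) needs only the Lipschitz bound. The demand of such a cell need not be monotone. A concave capacity drop is therefore allowed at fully metered merges.

### Part (b)

Let $m$ be a merge with an unmetered predecessor $e$ and another predecessor $j$. Let $n$ be the number of cells. Choose turning rates with $\pi_e=0$ and $\pi_j=1/2$. Set $x_e(0)=x_j(0)=2/\beta_{me}$, and leave all other cells empty.

Take $d_e(x)=x$, $d_j(x)=\min\{x,1\}$, and demand $\min\{x,1/(4n)\}$ elsewhere. Take $s_m(x)=1-x$. Give the other bounded cells supply $J-x$, where $J$ exceeds the total number of vehicles, so that they never saturate.

At time $0$, cell $m$ must be saturated, since otherwise $e$ would send it two vehicles. Thus $x_m(1)=1$ and $\phi_j(1)=0$. At most $1/2$ vehicle exits in step $0$, and at most $1/4$ in step $1$.

Now let $j$ send one vehicle in each step while nothing else moves. This is a plan, because $\beta_{mj}\le1/2$, and $1/2$ vehicle exits in each step. Hence $P^*-R^*\ge1/4$. $\blacksquare$

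## 4. Proof of Theorem 2(a)

Fix a plan $(\tilde x,\tilde\phi)$. It may hold vehicles anywhere and may oscillate rapidly. We smooth it into a time-varying upper bound on the flows that keeps the network in free flow, where the junction rule has no effect.

In Steps 1–4 we suppose that exactly the sources are metered. Step 5 removes this assumption. Put

$$\varepsilon=\min\{1,\sqrt{\theta/T}\},\qquad h=\theta/\varepsilon .$$

On $[0,\kappa_e]$ we have $s_e\ge c_e$. On this interval $d_e$ is strictly increasing, with convex inverse $d_e^{-1}:[0,c_e]\to[0,\kappa_e]$.

### Step 1. Flows bounded by capacity

For a non-source $e$, the function $\lambda d_e(x)+(1-\lambda)s_e(x)$ is concave in $x$ and affine in $\lambda$. By the minimax theorem, there is $\lambda_e\in[0,1]$ with

$$\lambda_ed_e(x)+(1-\lambda_e)s_e(x)\le c_e\qquad\text{for all }x\in[0,J_e].$$

Set $\lambda_e=1$ on sources, $\Lambda=\operatorname{diag}(\lambda)$, and

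$$g(t)=\Lambda\tilde\phi(t)+(I-\Lambda)\tilde y(t).$$

Then $0\le g\le c$.

Let $z(t)$ be $\tilde x(t)$ with its source entries replaced by zero, and let $\Delta z(t)=z(t+1)-z(t)$. By (1), $g=\tilde\phi+(I-\Lambda)\Delta z$. Therefore

$$(I-B)g=-\big(\Lambda+B(I-\Lambda)\big)\Delta z\qquad\text{on non-sources}. \tag{7}$$

### Step 2. Smoothing backwards in time

Define $f(T)=0$ and

$$f(t)=\frac{g(t)+hf(t+1)}{1+h}=\sum_{k=0}^{T-1-t}\omega_k\,g(t+k),\qquad \omega_k=\frac{h^k}{(1+h)^{k+1}} .$$

Then $0\le f\le c$ and

$$h\big(f(t)-f(t+1)\big)=g(t)-f(t)\le c-f(t). \tag{8}$$

The weights $\omega_k$ are positive and decreasing, and every sum of consecutive terms $\Delta z$ is at most $\hat J$. Summation by parts gives $\sum_k\omega_k\Delta z(t+k)\le\omega_0\hat J\le\hat J/h$. By (7),

$$(I-B)f\ge-(\hat J+B\hat J)/h\qquad\text{on non-sources}. \tag{9}$$

Now put

$$p(t)=(1-\varepsilon)f(t)+q/h .$$

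Since $q/h\le\varepsilon c$, we have $0\le p\le c$ and $c-p\ge(1-\varepsilon)(c-f)$. From (8), (9) and the definition of $q$,

$$p(t)-p(t+1)\le\frac{c-p(t)}{h}, \tag{10}$$

$$p_e(t)-(Bp(t))_e\ge\frac{\kappa_e}{h}\qquad\text{for every non-source }e. \tag{11}$$

For non-sources define $\xi_e(t)=d_e^{-1}(p_e(t))\in[0,\kappa_e]$. We claim that

$$\xi_e(t)-\xi_e(t+1)\le\kappa_e/h. \tag{12}$$

This is clear if $p_e(t+1)\ge p_e(t)$. Otherwise (10) forces $p_e(t)<c_e$. Convexity of $d_e^{-1}$ and (10) then give

$$\xi_e(t)-\xi_e(t+1)\le\big(p_e(t)-p_e(t+1)\big)\frac{\kappa_e-\xi_e(t)}{c_e-p_e(t)}\le\frac{\kappa_e}{h}.$$

The factor $c-p(t)$ in (10) comes from smoothing backwards in time. It lets us treat demand functions whose slope vanishes at capacity.

### Step 3. The network stays in free flow

Let each source $a$ offer

$$o_a(t)=\min\{d_a(x_a(t)),\,p_a(t)\}.$$

We show by induction that $x_e(t)\le\xi_e(t)$ for all non-sources. This holds at $t=0$. If it holds at time $t$, then $o\le p$. By (11), every non-source $i$ satisfies

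$$(Bo)_i\le(Bp)_i\le p_i\le c_i\le s_i(x_i).$$

So $\phi=o$ by (J3). The map $x\mapsto x-d_e(x)$ is nondecreasing. Using (11) and (12),

$$x_e(t+1)\le\xi_e(t)-p_e(t)+(Bp(t))_e\le\xi_e(t)-\kappa_e/h\le\xi_e(t+1).$$

This completes the induction. In particular, non-sources always satisfy $x_e\le\kappa_e$ and $\phi_e=d_e(x_e)$.

### Step 4. The source queues

We show that for every source $a$ and every $t\le T$,

$$x_a(t)\le\tilde x_a(t)+\kappa_a+2c_a\sqrt{\theta T}. \tag{13}$$

We may assume $x_a(t)>\kappa_a$. Let $\sigma\le t$ be the earliest time such that $x_a>\kappa_a$ throughout $[\sigma,t]$. Then $x_a(\sigma)\le\tilde x_a(\sigma)+\kappa_a$. For $\sigma=0$ this is clear. For $\sigma>0$ it follows from $x_a(\sigma)\le\kappa_a+w_a(\sigma-1)$ and $\tilde x_a(\sigma)\ge w_a(\sigma-1)$.

On $[\sigma,t)$ the demand of $a$ equals $c_a$. Since $q_a=0$, we have $\phi_a=p_a=(1-\varepsilon)f_a$ there. Also $g_a=\tilde\phi_a$. Telescoping the equality in (8) gives

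$$\begin{aligned}\sum_{\tau=\sigma}^{t-1}\big(\tilde\phi_a(\tau)-\phi_a(\tau)\big)&=(1-\varepsilon)h\big(f_a(\sigma)-f_a(t)\big)+\varepsilon\sum_{\tau=\sigma}^{t-1}\tilde\phi_a(\tau)\\&\le c_a\big((1-\varepsilon)h+\varepsilon T\big)\le2c_a\sqrt{\theta T}.\end{aligned}$$

This proves (13). Together with Step 3,

$$|x(t)|\le|\tilde x(t)|+|\kappa|+2F\sqrt{\theta T}. \tag{14}$$

### Step 5. Arbitrary upstream meters

Denote the trajectory just constructed by $(\bar x,\bar\phi)$. It is a plan, and $\bar\phi_e=d_e(\bar x_e)$ on non-sources. Return to the given set $C$ and track this plan by (2). Define $\delta=\Phi-\bar\Phi$ and $\eta=B\delta$.

Let $U$ be the set of cells reachable from a source by a path consisting entirely of unmetered cells, including paths of one cell. By hypothesis, a successor of a cell in $U$ is not a merge. It is bounded, so it has only that one predecessor.

We claim that $\delta\ge0$ on $U$ and $\delta=0$ elsewhere. Assume this at time $t$. Then $\eta\ge0$, so (5) and (6) hold for the plan $(\bar x,\bar\phi)$.

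If $e\in U$, then either $\phi_e=d_e(x_e)$, or a successor $i$ is saturated and $\beta_{ie}\delta_e'=\eta_i'\ge0$. Both cases give $\delta_e'\ge0$.

Every $e\notin U$ offers exactly $\bar\phi_e$. For metered $e$, this follows from (5). An unmetered $e\notin U$ is not a source and has no predecessor in $U$, so $x_e=\bar x_e$ and $o_e=d_e(\bar x_e)=\bar\phi_e$.

A successor $i$ of a cell $e\notin U$ has no predecessor in $U$. Thus $\eta_i=0$, and $(Bo)_i=\bar y_i\le s_i(x_i)$ by (6). By (J3), $\delta_e'=0$.

The claim follows, and it gives $|x(t)|\le|\bar x(t)|$ as in Section 3. Start from an optimal plan and sum (14) over $t$ to finish the proof. $\blacksquare$

### Two extensions when all sources are metered

**Capacity drop.** The trajectory of Step 3 never has $x_e>\kappa_e$ in a non-source cell. Suppose the true demand above $\kappa_e$ is any function between $0$ and $d_e$, possibly discontinuous. This trajectory is unchanged, and $R^*$, computed with $d_e$, is still a lower bound for $P^*$. Theorem 2(a) therefore holds with the same constants.

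**Arbitrary initial states.** In an acyclic regular network, the gap is $O(T^{3/2})$ from any initial state. The constant may now depend on that state and on the rule.

To see this, keep the source meters closed and all other meters open. Let $u(t)$ be the state with its source entries replaced by zero. Since $\sum_t\phi(t)\le(I-B)^{-1}u(0)$, the flows tend to zero and $u(t)$ converges.

If the limit were nonzero, acyclicity would give a cell $e$ with positive limit whose successors all have limit zero. Those successors are eventually unsaturated, so $\phi_e=d_e(x_e)$ would not tend to zero. Hence $u(t)\to0$.

It follows that eventually $\phi_e=d_e(x_e)\ge c_ex_e/\kappa_e$ on all non-sources, so $\sum_t|u(t)|<\infty$. Consequently $u(t_0)\le\hat\kappa/h$ for some $t_0=O(h)$.

On non-sources, $\xi_e\ge p_e\ge\kappa_e/h$. For large $T$ we can therefore start Step 3 at time $t_0$. The delay adds at most $c_at_0=O(\sqrt T)$ to (13), and the non-sources never hold more than $|\hat J|$ vehicles.

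## 5. Proof of Theorem 2(b) and (c)

### The network for (b)

There are two metered sources $a,b$ with demand $\min\{x,2\}$. Source $a$ splits equally into $a_1,a_2$, and source $b$ splits equally into $b_1,b_2$. For $k=1,2$, the cells $a_k$ and $b_k$ send all their flow to a sink $m_k$.

The six non-sources have

$$d_e(x)=\min\{x/l_e,1\},\qquad s_e(x)=\min\{1,2-x/l_e\},$$

where $l_{b_2}=2$ and all other $l_e=1$. They are identical roads, except that $b_2$ is twice as long. The network starts empty.

Let $\ell=\lfloor\sqrt{T/2}\rfloor\ge2$, and divide time into blocks of $\ell$ steps. In each block one source is *active* and receives two vehicles per step. The active source alternates from block to block.

### The relaxed cost

Let $b_2$ release $\max\{x_{b_2}-1,0\}$, and let every other cell release its whole content. Inductively $x_e\le l_e$ on non-sources. So all their supplies equal $1$, and the demand constraints hold.

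The flow into $m_k$ at time $t+1$ is at most $y_{a_k}(t)+y_{b_k}(t)\le1$. This is therefore a plan. It holds at most $2$ vehicles in the sources, $1$ in $\{a_1,b_1\}$, $2$ in $\{a_2,b_2\}$ and $2$ in the sinks. Hence $R^*\le7T$.

The plan parks one vehicle in $b_2$ to compensate for its extra length. We show that source metering cannot imitate this.

### The true cost

Consider any control. Each sink always holds at most one vehicle, so its supply is $1$. Both merge rules then give

$$\phi_e\ge\nu\,d_e(x_e),\qquad e\in\{a_1,a_2,b_1,b_2\}. \tag{15}$$

For the proportional rule this holds because the two offers sum to at most $2$. For Daganzo's rule it follows from $\phi_e\ge\min\{d_e(x_e),\nu\}$ and $d_e\le1$.

Let $W(t)$ be the number of vehicles in the six cells other than the sinks, and put

$$L(t)=x_{a_2}(t)+x_{b_2}(t)-x_{a_1}(t)-x_{b_1}(t).$$

Their increments are $\Delta W=2-y_{m_1}-y_{m_2}$ and $\Delta L=y_{m_1}-y_{m_2}$. Since $y_{m_k}\le1$,

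$$|\Delta L|\le\Delta W. \tag{16}$$

In particular, $W$ is nondecreasing.

Put $\rho=\nu/20$ and suppose, for a contradiction, that $W(\ell^2)\le\rho\ell/4$. Consider one of the first $\ell$ blocks, with active source $u\in\{a,b\}$.

Each of the four flows $y_{u_1},y_{u_2},\phi_{u_1},\phi_{u_2}$ is at most $1$ per step. During the block $2\ell$ vehicles arrive at $u$, and at its end $W\le\rho\ell/4$. So each of these flows totals at least $\ell-\rho\ell/4$ over the block. Their combined shortfall from $1$ is at most $\rho\ell$. At some time in the block, all four are therefore at least $1-\rho$.

At that time, the demand and supply constraints give $|x_e/l_e-1|\le\rho\le1/20$ for $e=u_1,u_2$. The other two approach cells have outflow at most $\rho$. By (15), they satisfy $x_e/l_e\le\rho/\nu=1/20$.

The four lengths sum to $5$. So at that time $L$ is within $1/4$ of $0$ if $u=a$, and within $1/4$ of $1$ if $u=b$.

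Between the chosen times of consecutive blocks, $L$ changes by at least $1/2$. By (16),

$$W(\ell^2)\ge(\ell-1)/2\ge\ell/4>\rho\ell/4,$$

a contradiction.

Thus $W(t)>\nu\ell/80$ for all $t\ge\ell^2$. Since $\ell^2\le T/2$, we get $P^*\ge\nu T\ell/160$. This proves (b). $\blacksquare$

### Part (c)

For any trajectory and any plan, $x_a(t)\le\tilde x_a(t)+c_at$ at every source. Hence the gap is at most $FT^2+|\hat J|T$.

For the lower bound, let a metered source $a$ and an unmetered source $b$ feed a sink $m$ under proportional merging. Give $m$ the same demand and supply as $m_1$ above. Start empty, and take

$$\beta_{ma}=\tfrac12,\quad\beta_{mb}=1,\quad d_a(x)=\min\{x,2\},\quad d_b(x)=\min\{x,1\},\quad w_a\equiv2,\quad w_b\equiv1.$$

From time $1$ on, $b$ offers $1$, so $\phi_a/2\le1/2$. At most $3/2$ vehicles exit per step. The plan that holds $b$ and releases everything else has $2$ exits per step from time $2$ on. The gap is at least $T^2/4-O(T)$. $\blacksquare$

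## 6. Proof of Theorem 3

We reduce from CLIQUE, which is NP-complete [12]. Let $H$ be a simple graph with $n$ vertices and $\mu\ge1$ edges, and let $1\le k<n$. Let $D_k$ be the largest number of edges spanned by $k$ vertices.

### Construction

Unless stated otherwise, a cell is unbounded, unmetered and initially empty, has demand $d(x)=x$, and passes its whole outflow to its successor.

- **Layer 0.** Each vertex $v$ gives a metered source containing $n+\deg v$ vehicles.
- **Layer 1.** Source $v$ sends the fraction $1/(n+\deg v)$ to a cell $(v,e)$ for each edge $e\ni v$. It sends the remaining fraction $n/(n+\deg v)$ to a cell $(v,*)$.
- **Layer 2.** For each edge $e=uv$, the cells $(u,e)$ and $(v,e)$ feed a cell $A_e$. All cells $(v,*)$ feed a cell $r_2$.
- **Layer 3.** Cell $A_e$ feeds a bounded cell $A_e'$ with supply $1-x$. Cell $r_2$ feeds $r_3$.
- **Layer 4.** All cells $A_e'$ feed a cell $g$. Cell $r_3$ feeds $r_4$.
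- **Layer 5.** Cell $g$ feeds a bounded cell $m$ with supply $\mu-x$. Cell $r_4$ feeds a sink $r_5$ with demand $\min\{x,n(n-k)\}$.
- **Layer 6.** Cell $m$ feeds a sink.

One further metered source $j$ has $\beta_{mj}=\pi_j=1/2$. The only arrival is $w_j(4)=2\mu$. The only merge is $m$, with predecessors $g$ and $j$.

Layer $i$ is empty before time $i$, and $j$ is empty before time $5$. With $T=6$, vehicles can therefore exit only in step $5$, from $r_5$ and from $j$. If $X$ vehicles exit, the cost is

$$6(n^2+2\mu)+4\mu-X. \tag{17}$$

### The optimal number of exits

Let $z_v\in[0,1]$ be the fraction of its content that source $v$ releases at time $0$. Then $x_{A_{uv}}(2)=z_u+z_v$. By (J1) and (J2), $x_{A'_{uv}}(3)=\min\{z_u+z_v,1\}$. Hence

$$x_g(4)=G(z):=\sum_{uv\in E(H)}\min\{z_u+z_v,1\}\le\mu .$$

At time $4$, both $m$ and $j$ are empty. Since $g$ is unmetered, (J3) forces $x_m(5)=G(z)$. The supply constraint at $m$ then gives $\phi_j(5)/2\le\mu-G(z)$. Also $x_{r_5}(5)=n\sum_vz_v$. Therefore

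$$X\le\Psi(z):=n\min\Big\{\sum_vz_v,\ n-k\Big\}+\mu-G(z).$$

Equality is attainable for every $z$. Close the vertex meters after time $0$ and leave the meter at $j$ open. At time $3$, either $A_e$ is empty or $A_e'$ has zero supply, so nothing flows between them. Thus every $A_e'$ is empty at time $4$, and $g$ is empty at time $5$. Source $j$ then offers $2\mu$ with no competitor, and (J1) and (J2) give $\phi_j(5)/2=\mu-G(z)$.

It remains to maximize $\Psi$ over $[0,1]^n$. Raising one coordinate by $\alpha$ raises $G$ by an amount between $0$ and $n\alpha$. So $\Psi$ does not decrease if we raise coordinates while $\sum z_v<n-k$, or lower them while $\sum z_v>n-k$. We may therefore assume $\sum z_v=n-k$.

On this polytope $\Psi$ is convex, so it attains its maximum at an extreme point. The extreme points are the $0$–$1$ vectors with exactly $k$ zeros. At such a vector, $\mu-G(z)$ counts the edges whose endpoints both have $z_v=0$. Hence $\max\Psi=n(n-k)+D_k$, and (17) gives

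$$P^*=6n^2+16\mu-n(n-k)-D_k .$$

An estimate of this integer with error less than $1/2$ decides whether $D_k=\binom k2$. The network has polynomial size, and all numerators and denominators are polynomially bounded. $\blacksquare$
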